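\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{\hbar}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ocal}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Averaged eigenfunction bounds]{Averaged pointwise bounds for deformed
Schr\"odinger eigenfunctions by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_\h$ be $L^2$-normalized eigenfunctions, of bounded energy, of
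$-\h^2\Delta_g+V$ on a closed Riemannian manifold, and let
$\phi_\h^{(u)}=e^{-it_0P_u(\h)/\h}\phi_\h$ be their deformations by an admissible
family of magnetic Schr\"odinger operators. A theorem of Eswarathasan and Toth
asserts that, for small $\epsilon$ and $t_0\neq0$,
$$C_1\le\int_{|u|<\epsilon}|\phi_\h^{(u)}(x)|^2\,du\le C_2$$
uniformly in $x$ and $\h$. We prove the upper bound in full generality by
integrating by parts in $u$, with no Fourier integral operators. The lower bound is
false as stated, and we give an explicit counterexample on $S^3$. The same
integration by parts yields the correct statement: the lower bound holds for all
small $\epsilon$ and $t_0\ne0$ if and only if the mass of $\phi_\h$ on each nonempty
open set stays bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n$. A normalized Laplace
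eigenfunction of frequency $\h^{-1}$ is pointwise $\ocal(\h^{-(n-1)/2})$ \cite{Ho},
and on the round sphere nothing better is true. Eswarathasan and Toth \cite{ET}
discovered that this growth disappears if one propagates the eigenfunction for a
short time in a magnetic potential and averages over the potential. Canzani,
Jakobson and Toth \cite{CJT} carried the upper bound over to deformations of the
metric. In negative curvature, related perturbations were used by Eswarathasan and
Rivi\`ere \cite{ER} to prove equidistribution, and by Ingremeau and Vogel \cite{IV} to
improve $L^\infty$ bounds.

The proofs of the averaged bound known to us, those of \cite{ET} and \cite{CJT},
follow one plan. The propagator is written as a Fourier integral operator by solving
the Hamilton--Jacobi and transport equations. One then selects $n$ of the
parameters, exchanges them with the space variables, checks that the new canonical
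relation is a graph, and composes the new operator with its adjoint. The proof below
has none of these steps. It works with the exact propagator, and needs only the
pseudodifferential calculus and Egorov's theorem, which the earlier proofs use as
well.

\subsection{Discussion of Results}
Write $\bcal^k(\epsilon)=\{u\in\R^k;\,|u|<\epsilon\}$, and $B(x,r)$ for an open
geodesic ball in $M$. Let $V\in C^\infty(M;\R)$, and let $\omega_u$,
$|u|\le\epsilon_0$, be a smooth family of real one-forms on $M$. For
$\h\in(0,\h_0]$, the operator
$$P_u=P_u(\h)=(\h d+i\omega_u)^*(\h d+i\omega_u)+V$$
has principal symbol $p_u(x,\xi)=|\xi+\omega_u(x)|_g^2+V(x)$. We denote the
Hamiltonian flow of $p_u$ by $G_u^t$.

\begin{defn}[{\cite[Definition 1.1]{ET}}]
The family $(\omega_u)$ is \emph{admissible} if $\omega_0=0$ and the covectors
$\partial_{u_1}\omega_u(x),\dots,\partial_{u_k}\omega_u(x)$ span $T_x^*M$ for all $x$
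and $u$.
\end{defn}

Fix $\Lambda\in\R$ and consider any family of eigenfunctions with
\begin{equation}\label{eigen}
P_0(\h)\phi_\h=E(\h)\phi_\h,\qquad\|\phi_\h\|_{L^2}=1,\qquad E(\h)\le\Lambda .
\end{equation}
This includes the setting of \cite{ET}, where $E(\h)$ tends to a regular value of
$p_0$. Put
$$U_u=e^{-it_0P_u/\h},\qquad\phi_\h^{(u)}=U_u\phi_\h,\qquad
I_\h(x)=\int_{\bcal^k(\epsilon)}|\phi_\h^{(u)}(x)|^2\,du .$$
Theorem 1.2 of \cite{ET} states that, for all sufficiently small $\epsilon,|t_0|>0$,
\begin{equation}\label{ET}
I_\h(x)\asymp1\quad\text{as }\h\to0^+,\text{ uniformly in }x\in M .
\end{equation}
\emph{The lower bound in \eqref{ET} is false in this generality.} In Section
\ref{sphere} an elementary computation gives an example that meets every hypothesis
of \cite{ET} and in which $I_\h(x)$ is exponentially small. We therefore prove the
upper bound as stated, together with a corrected two-sided bound that is valid for
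every family.

\begin{theo}\label{main}
Let $(\omega_u)$ be admissible. There are $t_*,L>0$ such that, whenever
$0<\epsilon\le\epsilon_0/2$ and $0<|t_0|\le t_*$, there are constants $c,C,r>0$ for
which every family \eqref{eigen} satisfies the following.
\begin{enumerate}
\item[(i)] $I_\h(x)\le C$ for all $x\in M$ and $\h\in(0,\h_0]$.
\item[(ii)] As $\h\to0^+$, uniformly in $x\in M$,
$$c\int_{B(x,r)}|\phi_\h|^2-o(1)\ \le\ I_\h(x)\ \le\
C\int_{B(x,L|t_0|\epsilon)}|\phi_\h|^2+o(1).$$
\end{enumerate}
\end{theo}

This determines exactly the families for which the original assertion is true.

\begin{cor}\label{criterion}
The two-sided bound \eqref{ET} holds for all sufficiently small $\epsilon,|t_0|>0$ if
and only if
\begin{equation}\label{mass}
\liminf_{\h\to0^+}\int_\Omega|\phi_\h|^2>0\quad
\text{for every nonempty open }\Omega\subset M .
\end{equation}
\end{cor}

To see this, cover $M$ by finitely many balls of radius $r/2$. Each $B(x,r)$ contains
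one of them, so \eqref{mass} and Theorem \ref{main} give \eqref{ET}. If \eqref{mass}
fails for some $\Omega$, then (ii) gives $\liminf I_\h(x)=0$ as soon as
$B(x,L|t_0|\epsilon)\subset\Omega$. The restriction estimate \cite[Theorem 1.3]{ET}
depends only on (i), so the correction does not affect it.

Both parts of Theorem \ref{main} come from one fact. For a smooth cutoff $\chi$, the
averaged density
\begin{equation}\label{rho}
\rho_\h(x)=\int\chi(u)\,|\phi_\h^{(u)}(x)|^2\,du
\end{equation}
has a Fourier transform that decays rapidly, uniformly in $\h$. Thus $\rho_\h$ is
bounded, which gives (i). It is also equicontinuous, so its pointwise behavior can be
read off from its weak limits, which gives (ii).

The ingredients have precedents. Proving that a law has a smooth density by
integrating by parts in the random parameter is Malliavin's method \cite{Ma}. The
operators $B_j$ in \eqref{duhamel} are the time-integrated perturbations familiar
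from the theory of the Loschmidt echo \cite{GPSZ}. The role of the mixed derivative
$\partial_u\partial_\xi p_u$ was identified in \cite{ET}, and an integration by parts
in the oscillatory integral for the propagator is used in \cite{CJT} to bound odd
moments.

Section \ref{motivation} presents the idea on the torus, and Section \ref{psido}
lists the standard facts we use. Theorem \ref{main} is proved in Section
\ref{proof}. Section \ref{ergodic} gives cases in which \eqref{mass} holds, and
Section \ref{examples} gives cases in which it fails.

\section{Motivation: Constant potentials on the torus}\label{motivation}

Take $M=\R^n/2\pi\Z^n$, $V=0$ and $\omega_u=\sum u_j\,dx_j$. The three terms of
$P_u=P_0+2\langle u,\h D_x\rangle+|u|^2$ commute, so
$|\phi_\h^{(u)}(x)|=|\phi_\h(x-2t_0u)|$. Hence, for $\zeta\in\Z^n$,
$$\int e^{i\langle\zeta,x\rangle}\rho_\h\,dx
=\int e^{i\langle\zeta,x\rangle}|\phi_\h|^2\,dx\ \cdot
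\int e^{2it_0\langle\zeta,u\rangle}\chi(u)\,du .$$
The first factor has modulus at most $1$. The second is $\ocal(|\zeta|^{-N})$ by
integration by parts, since the phase has gradient $2t_0\zeta$ in $u$. On a general
manifold the factorization is lost, but the integration by parts survives if the
amplitude $\chi$ is allowed to be an operator.

\section{Semiclassical pseudodifferential operators}\label{psido}

\subsection{Standard facts}
Our references are \cite[Chapter 14]{Zw} and \cite[Appendix E]{DZ}. All symbols and
operators may depend smoothly on auxiliary parameters, such as $u$ or a time $s$,
which range over compact sets. An operator is \emph{negligible} if its kernel is
$\ocal(\h^\infty)$ with all derivatives, including those in the parameters.

Let $\Psi$ be the class of compactly microlocalized $\h$-pseudodifferential operators
on $M$. Modulo negligible operators, these have local symbols $a\sim\sum_{j\ge0}\h^ja_j$
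supported in a fixed compact set, and the expansion may be differentiated in all
variables and parameters. We write $\sigma(A)=a_0$ for the principal symbol and
$\WF(A)$ for the semiclassical wave front set.

\smallskip\noindent(A) \emph{Calculus.}
Elements of $\Psi$ are uniformly bounded on $L^2$, and may be differentiated and
integrated in the parameters. There is a linear quantization
$\Op:C_c^\infty(T^*M)\to\Psi$ with $\sigma(\Op a)=a$ and $\WF(\Op a)\subset\supp a$.
If $\sigma(A)=0$, then $\h^{-1}A\in\Psi$. If $T$ is a semiclassical differential
operator, then for all $A\in\Psi$,
\begin{equation}\label{product}
\begin{gathered}
TA,\,AT\in\Psi,\qquad\sigma(TA)=\sigma(AT)=\sigma(T)\sigma(A),\\
\WF(TA)\cup\WF(AT)\subset\WF(A).
\end{gathered}
\end{equation}
For $\beta\in C_c^\infty(\R)$, the operator $\beta(P_0)$ lies in $\Psi$, with
principal symbol $\beta(p_0)$ and wave front set in $\supp\beta(p_0)$.

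\smallskip\noindent(B) \emph{Egorov's theorem} (\cite[Theorem 11.1]{Zw},
\cite[Proposition 2.2]{Dy}). Let $Q$ be $P_u$ or multiplication by a smooth real
function, and let $\Phi^s$ be the Hamiltonian flow of its principal symbol. For
$A\in\Psi$, the operator $A^s:=e^{isQ/\h}Ae^{-isQ/\h}$ lies in $\Psi$, and
$$\sigma(A^s)=\sigma(A)\circ\Phi^s,\qquad\WF(A^s)=\Phi^{-s}(\WF(A)).$$

\smallskip\noindent(C) \emph{Defect measures} (\cite[Theorem 5.2]{Zw},
\cite[Section E.3]{DZ}). Every sequence $\h\to0^+$ has a subsequence along which
$\langle A\phi_\h,\phi_\h\rangle\to\int\sigma(A)\,d\mu_0$ for all $A\in\Psi$, where
$\mu_0$ is a finite positive measure on $T^*M$. This is needed only for part (ii).

\begin{rem}
Fact (B) is usually stated without parameters and with an $L^2$ remainder, but the
usual proof gives the form above. One solves $\partial_sA^s=\frac i\h[Q,A^s]$ up to a
negligible error by integrating along $\Phi^s$, which is smooth in the parameters.
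The exact solution differs from this one by an integral of conjugates of the error.
These are negligible, because $e^{isQ/\h}$ is uniformly bounded on each semiclassical
Sobolev space and, by Duhamel's formula, each parameter derivative costs only finitely
many derivatives and powers of $\h$.
\end{rem}

We say that an operator $T$ on $C^\infty(M)$, pseudodifferential or not, \emph{has
symbol} $\sigma(T)\in C^\infty(T^*M)$ if \eqref{product} holds for all $A\in\Psi$.
Since $T^sA=(TA^{-s})^s$ and $AT^s=(A^{-s}T)^s$, fact (B) shows:
\begin{equation}\label{conj}
\text{if $T$ has symbol $\sigma(T)$, then $e^{isQ/\h}Te^{-isQ/\h}$ has symbol
$\sigma(T)\circ\Phi^s$.}
\end{equation}

\subsection{Eigenfunction localization}
Fix $\beta\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[\min V,\Lambda]$, and let
$K_0=\supp\beta(p_0)$. Then $\beta(P_0)\phi_\h=\phi_\h$. By (A) and (B),
\begin{equation}\label{local}
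\phi_\h^{(u)}=\Pi_u\phi_\h^{(u)},\qquad\Pi_u:=U_u\beta(P_0)U_u^*\in\Psi,\qquad
\WF(\Pi_u)\subset G_u^{t_0}(K_0)\subset K .
\end{equation}
Since $G_u^t$ conserves $p_u$, the compact set $K\subset T^*M$ can be taken
independent of $u$ and $t_0$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Integration by parts in the parameter}

\begin{prop}\label{key}
There is $t_*>0$ such that, for $0<|t_0|\le t_*$,
$\chi\in C_c^\infty(\bcal^k(\epsilon_0))$ and every $m\ge0$, the functions $\rho_\h$
in \eqref{rho} are bounded in $C^m(M)$, uniformly in $\h$ and in the choice of
eigenfunctions \eqref{eigen}.
\end{prop}

\begin{proof}
Take a finite partition of unity $\sum\kappa^2=1$, where each $\kappa$ is smooth,
real and supported in a chart. By Fourier inversion it suffices to show, for each
$\kappa$ and each $N\ge0$, that
\begin{equation}\label{decay}
F(\zeta):=\int_{\R^n}e^{i\langle\zeta,x\rangle}\kappa^2\rho_\h\,dx
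=\ocal(|\zeta|^{-N}),\qquad\zeta\ne0 .
\end{equation}
Let $K_\kappa$ be the part of $K$ above $\supp\kappa$, and choose $R$ so that
$|\xi|<R$ on $K_\kappa$ in these coordinates. Write $\h\zeta=\tau\nu$ with $\tau>0$
and $\nu\in S^{n-1}$.

\smallskip\noindent\emph{Step 1: Reduction to $\tau\le2R$.}
Let $v=\kappa\phi_\h^{(u)}$, and let $\psi\in C_c^\infty(\{|\xi|<R\})$ equal $1$ near
the frequencies that occur in $K_\kappa$. By \eqref{local}, $(1-\psi(\h D))v$ is
$\ocal(\h^\infty)$ in $H^N(\R^n)$. So for $\tau\ge2R$ the $L^2$ norm of $\hat v$ on
$\{|\eta|\ge|\zeta|/2\}$ is $\ocal(|\zeta|^{-N})$. In
$$\int e^{i\langle\zeta,x\rangle}|v|^2\,dx
=(2\pi)^{-n}\int\hat v(\eta-\zeta)\,\overline{\hat v(\eta)}\,d\eta ,$$
at least one of $|\eta|$ and $|\eta-\zeta|$ is $\ge|\zeta|/2$. The Cauchy--Schwarz
inequality and integration in $u$ now give \eqref{decay} for $\tau\ge2R$. From here
on we treat $(u,\tau,\nu)$ as parameters independent of $\h$, with $0\le\tau\le2R$.

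\smallskip\noindent\emph{Step 2: The derivative in $u$.}
By Duhamel's formula,
\begin{equation}\label{duhamel}
\partial_{u_j}\phi_\h^{(u)}=-\frac i\h B_j\phi_\h^{(u)},\qquad
B_j:=\int_0^{t_0}e^{-isP_u/\h}\,(\partial_{u_j}P_u)\,e^{isP_u/\h}\,ds .
\end{equation}
The operator $B_j$ is symmetric on $C^\infty(M)$. By \eqref{conj} it has symbol
$$b_j=\int_0^{t_0}(\partial_{u_j}p_u)\circ G_u^{-s}\,ds
=2t_0\langle\partial_{u_j}\omega_u(x),\,\xi+\omega_u(x)\rangle_g+\ocal(t_0^2),$$
where the error is $\ocal(t_0^2)$ in $C^1$ on compact sets.

Extend the coordinates from a neighborhood of $\supp\kappa$ to smooth real functions
on $M$, and let $Z$ be multiplication by $e^{i\tau\langle\nu,x\rangle/\h}$. By
\eqref{conj} again, $Z^{-1}B_jZ$ has a symbol, equal to $b_j(x,\xi+\tau\nu)$ for $x$
near $\supp\kappa$. There,
\begin{equation}\label{q}
b_j(x,\xi+\tau\nu)-b_j(x,\xi)=\tau q_j,\qquad
q_j:=\int_0^1\langle\nu,\partial_\xi b_j(x,\xi+s\tau\nu)\rangle\,ds .
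\end{equation}
Uniformly on $K_\kappa$ and in the parameters,
$$q_j=2t_0\langle\partial_{u_j}\omega_u(x),\nu\rangle_g+\ocal(t_0^2).$$
The covectors $\partial_{u_j}\omega_u(x)$ span $T_x^*M$. By compactness there is
therefore $t_*>0$, independent of $\chi$, such that $q=(q_1,\dots,q_k)$ does not
vanish on $K_\kappa$ when $0<|t_0|\le t_*$. Fix such a $t_0$.

\smallskip\noindent\emph{Step 3: Integration by parts.}
Let $\acal$ be the space of $A=A(u,\tau,\nu)\in\Psi$ that have
$\WF(A)\subset K_\kappa$ and vanish for $u\notin\supp\chi$. For $A\in\acal$ put
$$J(A)=\int\big\langle ZA\phi_\h^{(u)},\phi_\h^{(u)}\big\rangle\,du .$$
Then $J(A)=\ocal(1)$ by $L^2$-boundedness. By \eqref{local}, $F(\zeta)=J(A)$ for
$A=\chi\kappa^2(\det g)^{-1/2}\Pi_u\in\acal$. So \eqref{decay} follows from $N$
applications of this claim:
\begin{equation}\label{claim}
\text{for each $A\in\acal$ there is $A'\in\acal$ with $J(A)=|\zeta|^{-1}J(A')$.}
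\end{equation}
To prove it, set $A_j=\Op\big(q_j\sigma(A)/|q|^2\big)\in\acal$. By \eqref{duhamel}
and the symmetry of $B_j$,
\begin{equation}\label{ibp}
\partial_{u_j}\big\langle ZA_j\phi_\h^{(u)},\phi_\h^{(u)}\big\rangle
=\Big\langle Z\Big(\partial_{u_j}A_j+\frac i\h C_j\Big)\phi_\h^{(u)},
\phi_\h^{(u)}\Big\rangle ,
\end{equation}
where $C_j:=(Z^{-1}B_jZ)A_j-A_jB_j$. By \eqref{product} and \eqref{q}, $C_j\in\acal$
and $\sigma(C_j)=\tau q_j^2\sigma(A)/|q|^2$. These symbols add up to $\tau\sigma(A)$,
so
$$\sum_jC_j=\tau A+\h S\qquad\text{with }S\in\acal .$$
Sum \eqref{ibp} over $j$ and integrate in $u$. The left side contributes $0$, and
$\tau/\h=|\zeta|$, so
$$0=J\Big(\sum_j\partial_{u_j}A_j\Big)+i|\zeta|\,J(A)+iJ(S).$$
This is \eqref{claim}, with $A'=i\sum_j\partial_{u_j}A_j-S$.
\end{proof}

\subsection{The upper bound}
Choose $\chi^+\in C_c^\infty(\bcal^k(2\epsilon);[0,1])$ equal to $1$ on
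$\bcal^k(\epsilon)$, and put $\chi^-(u)=\chi^+(2u)$. The corresponding densities
\eqref{rho} satisfy
\begin{equation}\label{sandwich}
\rho_\h^-\le I_\h\le\rho_\h^+ .
\end{equation}
Part (i) is thus the case $m=0$ of Proposition \ref{key}.

\subsection{The two-sided bound}
Let $\pi:T^*M\to M$ be the projection, and for $z\in K_0$ put
$y_z(u)=\pi G_u^{t_0}(z)$. Hamilton's equation $\dot x=2g^{-1}(\xi+\omega_u)$ gives,
in coordinates near $\pi z$,
$$\partial_{u_j}y_z(u)=2t_0\,\big(g^{-1}\partial_{u_j}\omega_u\big)(\pi z)
+\ocal(t_0^2).$$
After decreasing $t_*$, each $y_z$ is therefore a submersion, and
$d(y_z(u),y_z(0))\le\frac14L|t_0||u|$ with $L$ independent of $t_0$ and $\epsilon$.

By integration over the fibers, the image of $\chi^\pm\,du$ under $y_z$ has a density
$\gamma^\pm(z,\cdot)\ge0$ with respect to Riemannian volume, and $\gamma^\pm$ is
continuous on $K_0\times M$. Moreover $\gamma^-(z,y_z(0))>0$, because $\chi^-(0)=1$.
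Put $\delta=L|t_0|\epsilon$. By compactness there are $c,C,r>0$ with
\begin{equation}\label{gamma}
\gamma^-(z,x)\ge c\,\mathbf 1_{B(x,2r)}(y_z(0)),\qquad
\gamma^+(z,x)\le C\,\mathbf 1_{B(x,\delta/2)}(y_z(0)).
\end{equation}

It suffices to show that any sequence $\h\to0^+$, with any choice of points
$x_\h\in M$, has a subsequence along which (ii) holds at $x_\h$. We may thus assume
that $x_\h\to x$ and that the limit in (C) exists. Put $\mu=\beta(p_0)\mu_0$, a
measure on $K_0$. For $f\in C^\infty(M)$, apply \eqref{conj} and (C) to
$U_u^*fU_u\,\beta(P_0)$. This gives, for each $u$,
\begin{equation}\label{weak}
\int_Mf\,|\phi_\h^{(u)}|^2\longrightarrow\int f(y_z(u))\,d\mu(z).
\end{equation}
Integrating against $\chi^\pm\,du$ and using dominated convergence, we get
\begin{equation}\label{limit}
\rho_\h^\pm\longrightarrow\int\gamma^\pm(z,\cdot)\,d\mu(z)
\end{equation}
weakly. By Proposition \ref{key} with $m=1$ and the Arzel\`a--Ascoli theorem, the
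convergence is uniform.

Let $\bar\mu$ be the image of $\mu$ under $z\mapsto y_z(0)$. Since
$|\phi_\h^{(0)}|=|\phi_\h|$, the case $u=0$ of \eqref{weak} says that the measures
$|\phi_\h|^2\,d\mathrm{vol}$ converge weakly to $\bar\mu$. Together with
\eqref{sandwich}, \eqref{gamma} and \eqref{limit}, this yields
\begin{align*}
\liminf I_\h(x_\h)&\ge c\,\bar\mu(B(x,2r))
\ge c\,\limsup\int_{B(x_\h,r)}|\phi_\h|^2,\\
\limsup I_\h(x_\h)&\le C\,\bar\mu(B(x,\delta/2))
\le C\,\liminf\int_{B(x_\h,\delta)}|\phi_\h|^2 .
\end{align*}
This proves (ii). \qed

\section{The quantum ergodic case}\label{ergodic}

Suppose that $E(\h)$ tends to a regular value $E$ of $p_0$ and that $(\phi_\h)$ is
quantum ergodic. This means that (C) holds along the whole family, with $\mu_0$ the
normalized Liouville measure on $p_0^{-1}(E)$. Then \eqref{limit} also holds along
the whole family, and by Proposition \ref{key} it holds in $C^\infty(M)$. This is a
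smoothly weighted counterpart of \cite[Theorem 5.1(ii)]{ET}. If $E>\max V$, the
projection of $\mu_0$ to $M$ charges every nonempty open set, so \eqref{ET} holds by
Corollary \ref{criterion}.

When $V=0$ and $M$ is a connected surface with Anosov geodesic flow, Dyatlov, Jin and
Nonnenmacher \cite[Theorem 1]{DJN} proved \eqref{mass} for every family of
eigenfunctions. On such surfaces \eqref{ET} is therefore true as stated.

\section{Some Examples}\label{examples}

\subsection{Highest weight harmonics on $S^3$}\label{sphere}
The following counterexample to the lower bound in \eqref{ET} is independent of the
preceding sections. View the round sphere $S^3$ as the unit quaternions
$x=x_1+x_2\mathbf i+x_3\mathbf j+x_4\mathbf k$, and view $u\in\R^3$ as an imaginary
quaternion. The vector field $X_u(x)=xu$ has constant length $|u|$ and generates the
isometries $x\mapsto xe^{su}$. Let $\omega_u$ be its dual one-form. The family is
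admissible, because $u\mapsto\omega_u(x)$ is a linear isomorphism onto $T_x^*S^3$.

Take $V=0$. Since $X_u$ is a Killing field, it is divergence free and commutes with
$\Delta_g$. Hence
$$P_u=-\h^2\Delta_g-2i\h X_u+|u|^2$$
is a sum of commuting terms, and every eigenfunction satisfies
$$|\phi_\h^{(u)}(x)|=|\phi_\h(xe^{-2t_0u})| .$$
Now let $l=\lfloor\h^{-1}\rfloor$ and
$$\phi_\h(x)=\Big(\frac{l+1}{2\pi^2}\Big)^{1/2}(x_1+ix_2)^l .$$
This is a normalized eigenfunction, and $E(\h)=\h^2l(l+2)$ tends to the regular value
$1$. The point $\mathbf ke^{-2t_0u}$ has $x_4=\cos(2|t_0||u|)$, and so
$x_1^2+x_2^2\le\sin^2(2|t_0||u|)$ there. Whenever $2|t_0|\epsilon<\pi/2$, it follows
that
$$I_\h(\mathbf k)\le|\bcal^3(\epsilon)|\,\frac{l+1}{2\pi^2}\,
\sin^{2l}(2|t_0|\epsilon),$$
which tends to $0$ exponentially in $\h^{-1}$.

\begin{rem}
The step of \cite{ET} that fails is the application of G\aa rding's inequality to the
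operator $A_{x,E}(\h)$ of \cite[Corollary 4.2]{ET}, which is treated as elliptic on
all of $p_0^{-1}(E)$. Its symbol plays the role of $z\mapsto\gamma^\pm(z,x)$. It
vanishes at $z$ unless some flow $G_u^{t_0}$ with $|u|\le\epsilon$ carries $z$ to the
fiber over $x$.
\end{rem}

\subsection{Classically forbidden regions}
Suppose that $E(\h)\to E<\max V$. Every defect measure of $(\phi_\h)$ is carried by
$p_0^{-1}(E)$ \cite[Theorem 5.3]{Zw}, so the mass of $\phi_\h$ on compact subsets of
$\{V>E\}$ tends to $0$. By Corollary \ref{criterion}, the lower bound in \eqref{ET}
then fails for every such family of eigenfunctions and every admissible deformation.

\end{document}
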